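# Dynamical locality for the von Neumann algebras of the Maxwell field

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fewster and Lang proved that the reduced Maxwell theory is dynamically local, both classically and as a polynomial algebra of smeared fields. We determine the dynamical net of its local von Neumann algebras on every connected four-dimensional globally hyperbolic spacetime. The main step is a generation theorem: the unitaries implementing metric perturbations in a bounded connected region generate exactly the duality-invariant observables of that region. It follows that the von Neumann algebras are dynamically local if and only if the Cauchy surfaces are noncompact. In the compact case the defect is exactly the total helicity.

## 1. Introduction

In a locally covariant theory, a compactly supported metric perturbation $h$ induces an automorphism $\alpha_h$, the relative Cauchy evolution [BFV]. Dynamical locality [FV1] asks that the observables of a region be those insensitive to perturbations in its causal complement.

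### Previous results

Fewster and Lang [FL] proved dynamical locality for the symplectic space and the polynomial field algebra of the reduced Maxwell theory. They showed that it fails for the "universal" theory, because of central topological charges.

Dynamical locality has also been established for various scalar and Dirac theories and for some algebras of Wick polynomials [FV2, Fe, FS]. General criteria in [FV2] transfer it from symplectic spaces to polynomial and Weyl algebras. These results do not control weak closures, and I know of no earlier determination of the dynamical net for von Neumann algebras.

A related problem, posed by Doplicher, asks which observables the stress-energy tensor generates. For free fields, questions of this kind go back to Langerholc and Schroer [LS]. In Minkowski space, Carpi and Conti [CC] treated a class of nets that includes the electromagnetic field. They showed that the Haag-dual completion of the net generated by local implementers of translations is the gauge-invariant subnet. Their proof uses Poincaré covariance and the Bisognano–Wichmann property, and they suggest that similar results might hold in curved spacetime.

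### Results

Let $M$ be a connected, oriented, time-oriented, globally hyperbolic spacetime of dimension four. Write $O\Subset U$ if $O$ is open with compact closure in $U$. Put $K^\perp=M\setminus J(K)$. Let $H(U)$ be the set of globally hyperbolic metric perturbations compactly supported in $U$.

For $O\Subset M$, let $R(O)$ be the von Neumann algebra of the reduced Maxwell field in a quasifree Hadamard representation. It does not depend on the state (Section 3). Let $\mathfrak A$ be the $C^*$-inductive limit of the $R(O)$. It carries the automorphisms $\alpha_h$ and the electromagnetic duality rotations $\gamma_\theta$, $\theta\in\mathbb R/2\pi\mathbb Z$. A superscript $\gamma$ denotes duality-invariant elements.

**Theorem A.** *Let $O\Subset M$. For each $h\in H(O)$ there is a unitary $S(h)\in R(O)$, unique up to a phase, with $\alpha_h=\operatorname{Ad}S(h)$. If $O$ is connected, then*
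$$\{S(h):h\in H(O)\}''=R(O)^\gamma .$$

No symmetry, topological assumption or dual completion is needed, and $O$ need not be causally convex.

Following [FV2, §2], let $\mathcal K(O)$ consist of the finite, causally disjoint unions $K\subset O$ of closed coordinate balls in smooth spacelike Cauchy surfaces, with relatively compact Cauchy developments. Each such $K$ lies in a single smooth spacelike Cauchy surface [BS], and $K^\perp$ is nonempty and connected [FV1, FV2]. Define
$$\mathfrak A^\bullet(K)=\{A\in\mathfrak A:\alpha_h(A)=A\ \text{for all } h\in H(K^\perp)\},\qquad R(K)=\bigcap_{K\subset O\Subset M}R(O),$$
$$R^{\rm dyn}(O)=\bigvee_{K\in\mathcal K(O)}\mathfrak A^\bullet(K).$$
Joins are taken as von Neumann algebras; Theorem B shows that this makes sense. Dynamical locality means $R^{\rm dyn}(O)=R(O)$.

**Theorem B.** *Let $K\in\mathcal K(M)$ and $\emptyset\ne O\Subset M$.*

1. *If the Cauchy surfaces are noncompact, then*
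$$\mathfrak A^\bullet(K)=R(K),\qquad R^{\rm dyn}(O)=R(O).$$
2. *If they are compact, then $\mathfrak A\cong B(\mathcal H)$ and $\gamma_\theta=\operatorname{Ad}e^{i\theta\Lambda}$, where $\Lambda$ is the total helicity. Moreover*
$$\mathfrak A^\bullet(K)=R(K)\vee\{e^{i\theta\Lambda}\}'',\qquad R^{\rm dyn}(O)=R(O)\vee\{e^{i\theta\Lambda}\}''.$$
*In particular $R^{\rm dyn}(O)\ne R(O)$ whenever $\overline O^{\,\perp}\neq\emptyset$.*

The failure in part 2 is of a different kind from the one in [FL]. The algebra has trivial centre, and the failure occurs even on $\mathbb R\times S^3$, where there are no topological charges.

Section 7 shows that Theorem A also implies the Fewster–Lang theorem for the reduced theory on every connected $M$.

## 2. The classical theory

All forms are real. Put $(f,f')=\int f\wedge *f'=\int\langle f,f'\rangle\,\mathrm{vol}$. Transposes refer to this pairing. Let $G^{\rm ret/adv}$ be the Green operators of $\Box=-(d\delta+\delta d)$, and set
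$$G=G^{\rm ret}-G^{\rm adv},\qquad \Delta^{\rm ret/adv}=dG^{\rm ret/adv}\delta,\qquad \Delta=dG\delta .$$
The reduced phase space is $V=V(M)$, where
$$V(O)=\Delta\Omega^2_0(O),\qquad \sigma(\Delta f,u)=(f,u).$$

We use the following facts from [FL, §§3–4].

- $\Delta$ is skew, and $\Delta*=-*\Delta$.
- $\ker\Delta$ is the sum of the closed and the coclosed test forms.
- If $O$ is causally convex, then $V(O)$ is the phase space of the spacetime $O$, and $\sigma$ is nondegenerate on it.

On 2-forms $*^2=-1$, and $*$ preserves $\sigma$. For 2-forms and solutions, the words *complex* and *antilinear* will refer to the complex structure $*$.

### Cauchy data

The data of a solution $u$ on a smooth spacelike Cauchy surface $\Sigma$ are the pullbacks of $u$ and $*u$. They are closed and determine $u$. Since $\Delta f=dG\delta f=-\delta Gdf$, the data of $\Delta f$ have the form $(da,dc)$, with $a,c$ supported in $J(\operatorname{supp}f)\cap\Sigma$. Up to a fixed sign, Green's formula gives
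$$\sigma(u,u')=\pm\int_\Sigma(a\wedge dc'-a'\wedge dc).\tag{1}$$
Conversely,
$$a,c\in\Omega_0^1(O\cap\Sigma)\ \Longrightarrow\ \text{the solution with data }(da,dc)\text{ lies in }V(O).\tag{2}$$

The proof of (2) follows [FL, §6.3]. Take a causally convex neighbourhood $N\subset O$ of the supports, with Cauchy surface $N\cap\Sigma$. Let $\chi$ rise from $0$ to $1$ in a short time interval about $\Sigma$. The closed forms $d(\chi u)$ and $d(\chi *u)$ are compactly supported in $N$. They integrate to zero against closed 1-forms on $N$, because the data have compactly supported primitives. Poincaré duality gives $d(\chi u)=df_1$ and $\delta(\chi u)=\delta f_2$ with $f_i\in\Omega^2_0(N)$. Hence $u=G\Box(\chi u)=\Delta(f_1-f_2)$.

Two consequences will be used repeatedly.

**(P1)** For each $z\in O$ there is $u\in V(O)$ with $u(z)\neq0$.

**(P2)** The symmetric form $\sigma(u,*v)$ is the real part of a Hermitian form on $V$. On $V(O)$, for $O\ne\emptyset$, this form has infinite positive and negative index.

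For (P2), data $(da,0)$ give $\sigma(u,*u)=\pm\int a\wedge da$. Take cut-off contact forms of both orientations in disjoint balls.

### Relative Cauchy evolution

Given $u\in V$, let $F$ be the solution for the metric $g+h$ that equals $u$ at late times. Then $r_hu$ is the solution for $g$ that equals $F$ at early times. The map $r_h$ is a symplectic automorphism of $V$ commuting with $*$. It fixes every solution that vanishes on $\operatorname{supp}h$.

Let $\mathcal Q(O)$ be the space of smooth symmetric antilinear bundle endomorphisms of $\Lambda^2T^*M$ with compact support in $O$. For $q\in\mathcal Q(O)$ put $X_q=-\Delta q$.

**Lemma 1.** *On $V$ we have*
$$r_h=1-\Delta T_h,\qquad r_h^{-1}=1+\Delta T_h^{\mathsf t},\tag{3}$$
*where $T_h$ and $T_h^{\mathsf t}$ are continuous on smooth forms and have kernels supported in $(\operatorname{supp}h)^2$. As $t\to0$, both $T_{th}/t$ and $T_{th}^{\mathsf t}/t$ converge, uniformly on bounded sets of smooth forms, to an element $q_h\in\mathcal Q(M)$. Every $q\in\mathcal Q(O)$ equals $q_h$ for some symmetric tensor $h$ compactly supported in $O$.*

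*Proof.* Put $p=1-*_h^{-1}*$ and $Q=*^{-1}*_h-1$. Then $\delta_hu=\delta_hpu$ and $\delta F=-\delta QF$. On test forms $\delta\Delta^{\rm ret/adv}=-\delta$, and likewise for $g+h$. Therefore
$$F=u+\Delta_h^{\rm adv}pu,\qquad u=F-\Delta^{\rm adv}QF,\qquad r_hu=F-\Delta^{\rm ret}QF.$$
This gives the first formula in (3), with $T_h=Q(1+\Delta_h^{\rm adv}p)$. The second is its symplectic adjoint.

The energy estimates for $g+th$ are uniform for small $t$. The limits therefore exist and equal $q_h=\frac d{dt}\big|_0*^{-1}*_{th}$. This is symmetric, and it anticommutes with $*$ because $*_{th}^2=-1$.

At a point, the symmetric antilinear maps form a space of real dimension nine. The quantity $\langle e,q_he\rangle$ is a nonzero constant times the contraction of $h$ with the stress tensor of $e$. Null 2-forms give the stress tensors $k\otimes k$ for all null $k$. So $q_h=0$ forces $h\in\mathbb Rg$, and $h\mapsto q_h$ is a surjective bundle map. ∎

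Recall that $th\in H(O)$ for small $t$ whenever $h$ is compactly supported in $O$ [FV2, §2].

**Lemma 2.**

(a) *If $u(z)\ne0$, then every test 2-form $f$ supported near $z$ equals $qu+q'{*u}$, with $q,q'\in\mathcal Q(M)$ supported in $\operatorname{supp}f$.*

(b) *Let $y_1,y_2:\Lambda^2_{x'}\to\Lambda^2_x$ be antilinear and linearly independent over $\mathbb R$. Then the maps $qy_iq'$, with $q,q'$ symmetric and antilinear, span all antilinear maps over $\mathbb R$.*

*Proof.* Let $\{\cdot,\cdot\}$ be the nondegenerate complex bilinear form with real part $\langle\cdot,\cdot\rangle$. Put $E_{e,e'}b=\overline{\{e',b\}}\,e$. Then $q_e=E_{e,e}$ is symmetric and antilinear.

For (a), $q_eu$ and $q_e{*u}$ span the complex line through $e$ whenever $\{e,u\}\ne0$. Thus $(q,q')\mapsto qu+q'{*u}$ is a surjective bundle map near $z$.

For (b), compute $q_ey_iq_{e'}=\overline{\{e,y_ie'\}}\,E_{e,e'}$. Any real functional on antilinear maps has the form $E_{e,e'}\mapsto\operatorname{Re}\{e,\zeta e'\}$, with $\zeta$ antilinear. Suppose it annihilates all the $q_ey_iq_{e'}$. Then $\{e,\zeta e'\}/\{e,y_ie'\}$ is purely imaginary wherever it is defined. It is holomorphic in $(e,\overline{e'})$ on a connected open set, so it is constant. Hence $\zeta\in i\mathbb Ry_1\cap i\mathbb Ry_2=0$. ∎

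**Lemma 3.** *Through each point $z$ there are null geodesics whose tangents span $T_zM$ and which have the following property. If an open set $B$ meets one of them, then some $u\in V(B)$ has $u(z)\ne0$.*

*Proof.* By (P1) there is $e\in\Lambda_z^2$ such that the distribution $w=\Delta(e\delta_z)$ is nonzero. It solves $\Box w=0$ and is supported in $J(z)$. On a Cauchy surface $\Sigma\ni z$ with unit normal $n$, its wave-equation data $(w,\nabla_nw)$ are therefore nonzero and supported at $z$.

A nonzero distribution supported at a point has every nonzero covector there in its wavefront set. By the restriction theorem [Hö, Thm. 8.2.4], each nonzero $\xi\in T_z^*\Sigma$ is the restriction of a null covector in $\operatorname{WF}(w)$. By propagation of singularities, for each unit vector $\nu\in T_z\Sigma$, the support of $w$ contains the geodesic with tangent $n+\nu$ or the one with tangent $n-\nu$.

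These tangents span. Indeed, if a covector $\ell$ kills all of them, a choice of $\nu\in\ker\ell$ gives $\ell(n)=0$, and then $\ell=0$. The stated property follows from $(f,w)=-\langle\Delta f(z),e\rangle$. ∎

## 3. The local von Neumann algebras

The Weyl operators $W(u)=e^{i\Phi(u)}$ satisfy $W(u)W(v)=e^{-i\sigma(u,v)/2}W(u+v)$. A quasifree state has the form $\omega(W(u))=e^{-\mu(u,u)/2}$. It is *Hadamard* if its two-point function
$$(f,f')\mapsto(\mu+\tfrac i2\sigma)(\Delta f,\Delta f')$$
is a distribution with wavefront set in $\mathcal N^+\times\mathcal N^-$. Here $\mathcal N^\pm$ are the two halves of the cone of nonzero null covectors. This condition propagates from a neighbourhood of a Cauchy surface to the whole spacetime [SV].

The next proposition is the Maxwell analogue of Verch's theorem for the scalar field [Ve]. See also [FJR] for quasi-equivalence in electromagnetism. We prove the form we need.

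**Proposition 4.** *Let $\omega_1,\omega_2$ be quasifree Hadamard states on a globally hyperbolic spacetime $N$, and let $O\Subset N$. Then $\mu_1,\mu_2$ define equivalent norms on $V(O)$, and the two GNS representations are quasi-equivalent on the Weyl algebra of $V(O)$.*

*Proof.* The difference $s$ of the two-point functions is symmetric. Its wavefront set thus lies in $(\mathcal N^+\times\mathcal N^-)\cap(\mathcal N^-\times\mathcal N^+)=\emptyset$, so $s$ is smooth.

Let $\mathcal Z\subset\Omega^2(N)$ be the annihilator of $\ker\Delta$. It is a nuclear Fréchet space. By Poincaré duality it consists of the forms $v$ for which $v$ and $*v$ are exact. The kernel $s$ lies in $\mathcal Z$ in each variable, so $s\in\mathcal Z\hat\otimes\mathcal Z$. By Grothendieck's expansion [Tr, Ch. 45],
$$s=\sum_j\lambda_j\,v_j\otimes v_j',\qquad\sum_j|\lambda_j|<\infty,\qquad v_j,v_j'\to0\text{ in }\mathcal Z.$$

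Given $v\in\mathcal Z$, multiply primitives of its data by a fixed cutoff equal to $1$ near $J(\overline O)\cap\Sigma$. By (2), $v=\Delta f$ on $O$ for some $f$ supported in a fixed compact set. The pairs $(v,f)$ of this kind form a Fréchet space that maps onto $\mathcal Z$. By the open mapping theorem, $v_j,v_j'$ lift to null sequences $f_j,f_j'$. Hence on $V(O)$,
$$\mu_1-\mu_2=\sum_j\lambda_j\,\sigma(\cdot,\Delta f_j)\,\sigma(\cdot,\Delta f_j').$$

The vectors $\Delta f_j,\Delta f'_j$ are bounded for both $\mu_i$, and $|\sigma(u,v)|^2\le4\mu_i(u,u)\mu_i(v,v)$. So the difference is bounded and of trace class for each norm. In particular the norms are equivalent.

By the Powers–Størmer inequality [PS], the square roots of the operators representing the two-point functions differ by a Hilbert–Schmidt operator. Together with equivalence of the norms, this is the Araki–Yamagami criterion for quasi-equivalence [AY]. Finally, a quasifree representation restricted to $V(O)$ is a multiple of the GNS representation of the restricted state. ∎

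### Compact models

Write $M=\mathbb R\times\Sigma$ with metric $\beta\,dt^2-k_t$, where $\{t=0\}$ is any prescribed smooth spacelike Cauchy surface [BS]. Given a compact set $C$, choose a connected $D\Subset\Sigma$ containing $J(C)\cap\Sigma$, and choose $T$ with $C\subset\{|t|<T\}$. Let $N\supset C$ be the part of the Cauchy development of $D$ where $|t|<T$.

By doubling a compact domain, embed a neighbourhood of $\overline D$ in a closed connected oriented manifold $\hat\Sigma$. If $\Sigma$ is compact, take $D=\hat\Sigma=\Sigma$. Extend $\beta$ and $k_t$ from $[-T,T]\times\overline D$ to $\hat M=\mathbb R\times\hat\Sigma$, so that the metric is ultrastatic for $t>T+1$. This is the deformation method of [FNW]. Then $\hat M$ is globally hyperbolic, and $N$ is causally convex in both $M$ and $\hat M$. We call $\hat M$ a *compact model* for $C$.

In the ultrastatic region, $V(\hat M)$ consists of pairs $b=(b_1,b_2)$ of exact 2-forms. The operator $\operatorname{curl}=d*_{\hat\Sigma}$ is invertible on exact 2-forms. Its eigenmodes decompose the system into harmonic oscillators of nonzero frequency. The ground state has
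$$\mu(u,u)=\tfrac12\langle b,|\operatorname{curl}|^{-1}b\rangle_{L^2}.$$
It is pure and duality invariant. Its two-point function is a bisolution of $\Box$ with frequencies of one sign, so it is Hadamard.

Let $\mathfrak h$ be the completion of $V(\hat M)$, regarded as a real Hilbert space. Let $\mathcal H$ be the Fock space and $\Omega$ its vacuum. The Maxwell evolution is symmetric hyperbolic and so is bounded on every Sobolev space. Thus:

**(P3)** $\mathfrak h$ is the space of distributional solutions with exact $H^{-1/2}$ data at $t=0$, with an equivalent norm. The identity $\sigma(\Delta f,u)=(f,u)$ holds for all $u\in\mathfrak h$.

### The net

For $O\Subset M$, choose a quasifree Hadamard state on a causally convex neighbourhood of $\overline O$. Compact models provide such states. Define $R(O)=\{W(u):u\in V(O)\}''$ in its representation. By Proposition 4, applied on the intersection of two such neighbourhoods, $R(O)$ is independent of the choices.

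The algebras $\mathfrak A$ therefore form a locally covariant theory, and (2) gives the time-slice property. Its automorphisms $\alpha_h$ and $\gamma_\theta$ are normal on each $R(O)$ and satisfy
$$\alpha_hW(u)=W(r_hu),\qquad\gamma_\theta W(u)=W(e^{\theta*}u).$$

In a compact model, put $R(L)=\{W(u):u\in L\}''$ for a real subspace $L\subset\mathfrak h$. Let $L^\sigma$ be its symplectic complement. We use two standard results.

**Araki [Ar].** We have $R(L)=R(\overline L)$, $R(L)'=R(L^\sigma)$ and $R(L_1)\cap R(L_2)=R(\overline{L_1}\cap\overline{L_2})$.

**Shale [Sh].** A unitary $S$ implementing a symplectic automorphism of $\mathfrak h$ has $\langle\Omega,S\Omega\rangle\ne0$. Symplectic automorphisms differing from $1$ by a Hilbert–Schmidt operator are implementable. Their implementers, normalised by $\langle\Omega,S\Omega\rangle>0$, depend strongly continuously on them in the Hilbert–Schmidt metric.

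### Charges

An operator $x$ has *charge* $m$ if $\gamma_\theta(x)=e^{im\theta}x$. By Fejér summation, a $\gamma$-invariant von Neumann algebra is generated by its elements of definite charge.

Let $E\subset V$ be a finite-dimensional nondegenerate complex subspace. Choose a complex basis $e_j$, orthogonal for the Hermitian form, with $\sigma(e_j,*e_j)=\epsilon_j=\pm1$. The operators
$$\psi_j=2^{-1/2}\big(\Phi(e_j)+i\Phi(*e_j)\big)$$
have charge $-1$ and satisfy $[\psi_j,\psi_k]=0$ and $[\psi_j,\psi_k^*]=\epsilon_j\delta_{jk}$. So $R(E)$ is the type I factor of finitely many oscillators, with occupation numbers $n_j$. The action of $\gamma$ on it is generated by $\sum_j\epsilon_jn_j$.

For signature $(1,1)$, every integer is an eigenvalue of this generator with infinite multiplicity. Hence $R(E)$ contains a unitary of charge one. With (P2) we obtain:

**(P4)** For $\emptyset\ne B\Subset M$, the algebra $R(B)$ contains a unitary of charge one. It can be chosen to commute with $R(E_0)$ for any prescribed finite-dimensional $E_0\subset V$.

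## 4. The implementers

Let $h\in H(O)$. Fix $O_1\Subset M$ containing both $\overline O$ and $J(\overline O)\cap\Sigma$. Take any $O_2\Subset M$ containing $O_1$, and a compact model for $\overline{O_2}$. Then $h$ is also a globally hyperbolic perturbation of $\hat M$, and the two relative Cauchy evolutions agree on $V(N)$ [FV1, §3].

The ground state and its composition with $\alpha_h$ are pure quasifree Hadamard states on $\hat M$. Apply Proposition 4 to a relatively compact neighbourhood of $\hat\Sigma$. It shows that $r_h$ extends to a symplectic automorphism of $\mathfrak h$ and has a unitary implementer $S$.

By (3), the range of $r_h^{-1}-1$ lies in $\overline{V(O)}$. So $r_h$ fixes $V(O)^\sigma$ pointwise, and
$$S\in R(V(O)^\sigma)'=R(O).$$
Since $r_h$ commutes with $*$, the unitary $\gamma_\theta(S)$ is a multiple of $S$. Both have the same nonzero vacuum expectation value. Hence $S\in R(O)^\gamma$.

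An element of $\overline{V(O)}\cap V(O_1)^\sigma$ has zero Cauchy data. So $R(O)\cap R(O_1)'=\mathbb C1$. Thus, up to a phase, $S$ is the only unitary in $R(O)$ that implements $\alpha_h$ on $R(O_1)$. In particular it is independent of $O_2$ up to a phase, and it implements $\alpha_h$ on all of $\mathfrak A$.

This proves the first assertion of Theorem A, and the inclusion $\subset$ in the second.

## 5. The generation theorem

Let $O\Subset M$ be nonempty and connected. We work in a compact model for $\overline O$, and put $\mathcal S=\{S(h):h\in H(O)\}''$.

We first construct a smoothing operator from a group commutator. From it we obtain bilocal quadratic observables, in the spirit of [LS], and hence $R(B)^\gamma\subset\mathcal S$ for one small region $B$. We then enlarge $B$ to $O$.

### 5.1 Smoothing generators

Let $\Gamma$ be the group of symplectic automorphisms of $\mathfrak h$ that are implemented by unitaries in $\mathcal S$. Its elements commute with $*$. Put
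$$\mathfrak g=\{Y\text{ Hilbert–Schmidt on }\mathfrak h:\ e^{tY}\in\Gamma\text{ for all }t\in\mathbb R\}.$$
By Shale's theorem, $\Gamma\cap(1+\text{Hilbert–Schmidt})$ is closed in the Hilbert–Schmidt metric. Hence $\mathfrak g$ is closed. Moreover,
$$c_n\in\Gamma,\quad\varepsilon_n\downarrow0,\quad (c_n-1)/\varepsilon_n\to Y\text{ in Hilbert–Schmidt norm}\ \Longrightarrow\ Y\in\mathfrak g,\tag{4}$$
because $c_n^{\lfloor t/\varepsilon_n\rfloor}\to e^{tY}$. Applying (4) to $e^{Y/n}e^{Y'/n}$ shows that $\mathfrak g$ is a real vector space. It is invariant under conjugation by $\Gamma$.

Let $\mathcal D$ be the space of operators on 2-forms with smooth compactly supported kernels. Convergence in $\mathcal D$ means smooth convergence with supports in a fixed compact set.

For $\Theta=f\,(f',\cdot)$ we have $\Delta\Theta=\Delta f\,\sigma(\Delta f',\cdot)$. This has rank one and depends jointly continuously on $f$ and $f'$. By the kernel theorem, $\Theta\mapsto\Delta\Theta$ is continuous from $\mathcal D$ to the Hilbert–Schmidt operators on $\mathfrak h$.

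By (3), multiplication on either side by $r_{th}^{\pm1}$ preserves $\Delta\mathcal D$. By Lemma 1, the induced operations on $\mathcal D$ are differentiable at $t=0$, uniformly on bounded sets.

Put $\mathfrak g_0=\mathfrak g\cap\Delta\mathcal D$. Differentiating $r_{th}Yr_{th}^{-1}$ gives
$$[X_q,\mathfrak g_0]\subset\mathfrak g_0\qquad(q\in\mathcal Q(O)).\tag{5}$$
For $Y\in\mathfrak g_0$, the operator $y=Y\Delta$ is symmetric and antilinear. It has a smooth kernel $y(x,x')$, which we call *the kernel of $Y$*.

**Lemma 5.** *Some $Y\in\mathfrak g_0$ has a kernel that is nonzero at a pair of causally disjoint points of $O$.*

*Proof.* Fix $z\in O$. Follow two distinct geodesics from Lemma 3 to a nearby Cauchy surface in the future of $z$. This gives causally disjoint points of $O$. Choose neighbourhoods $B,B'\Subset O$ of them with causally disjoint closures.

There are $u_1\in V(B)$ and $v_1\in V(B')$, both nonzero at $z$. By Lemma 2(a), after replacing $v_1$ by $*v_1$ if necessary, some $q_2\in\mathcal Q(O)$ satisfies
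$$(u_1,q_2v_1)\ne0.$$
By (P1) and Lemma 2(a), $V(B)$ is spanned by the vectors $X_qu$ with $q\in\mathcal Q(B)$ and $u\in V(B)$. The same holds for $B'$. Writing $X_i=X_{q_i}$, we may therefore assume
$$u_1=X_1u,\qquad v_1=X_3v,$$
with $q_1\in\mathcal Q(B)$, $u\in V(B)$, $q_3\in\mathcal Q(B')$ and $v\in V(B')$.

Choose $h_i$ as in Lemma 1 with $q_{h_i}=q_i$. For small $\tau$ set
$$\rho=r_{\tau h_2},\qquad Y=[\rho X_1\rho^{-1},X_3].$$
Causal disjointness gives $X_1X_3=X_3X_1=0$ and $X_3u=0$. So $\sigma(u,Yv)$ vanishes at $\tau=0$, and its derivative there is
$$-\sigma(u,X_1X_2X_3v)=\sigma(u_1,X_2v_1)=(u_1,q_2v_1)\ne0.$$
Thus $\sigma(u,Yv)\ne0$ for small $\tau\ne0$. It remains to show that $Y\in\mathfrak g_0$ for small $\tau$, since its kernel is then nonzero somewhere on $B\times B'$.

*Smoothness.* We claim that the distribution kernel of $\rho\Delta$ is smooth on $B'\times B$.

The unparametrised null geodesics of $\hat M$ form a compact space, the sphere bundle of a Cauchy surface. Those meeting $\overline B$ and those meeting $\overline{B'}$ form disjoint compact sets $\mathcal G$ and $\mathcal G'$. Following geodesics from late to early times through $g+\tau h_2$ defines a scattering map $\kappa_\tau$ of this space. It tends uniformly to the identity as $\tau\to0$. Hence $\kappa_\tau\mathcal G\cap\mathcal G'=\emptyset$ for small $\tau$.

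Let $f$ be a distribution compactly supported in $B$. The singularities of $\Delta f$ lie on geodesics in $\mathcal G$. By propagation of singularities for the two metrics, those of $\rho\Delta f$ lie on geodesics in $\kappa_\tau\mathcal G$. So $\rho\Delta f$ is smooth on $B'$. The closed graph theorem, applied in each Sobolev order, proves the claim. By transposition, $\rho^{-1}\Delta$ has a smooth kernel on $B\times B'$.

*The group commutator.* Fix such a $\tau\neq0$. Put $r'=\rho r_{th_1}\rho^{-1}$ and $r''=r_{th_3}$. By (3),
$$r'r''-r''r'=\rho\Delta\,\big[T_{th_1}(\rho^{-1}\Delta)T_{th_3}\big]-\Delta\,\big[T_{th_3}(\rho\Delta)T_{th_1}\big]\rho^{-1}.$$
By the claim, both bracketed operators lie in $\mathcal D$. After division by $t^2$ they converge in $\mathcal D$, with each $T_{th_i}/t$ replaced by $q_i$. So the elements
$$c_t=(r''r')^{-1}r'r''=1+(r''r')^{-1}(r'r''-r''r')\in\Gamma$$
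satisfy $(c_t-1)/t^2\to Y$ in Hilbert–Schmidt norm, and $Y\in\Delta\mathcal D$. Now apply (4). ∎

**Lemma 6.** *There are nonempty, causally convex, causally disjoint sets $B,B'\Subset O$ such that $\Delta(\Theta+\Theta^{\mathsf t})\in\mathfrak g$ for every antilinear $\Theta\in\mathcal D$ with kernel supported in $B\times B'$.*

*Proof.* By Lemma 5, take $Y\in\mathfrak g_0$, causally disjoint points $x_0,x'\in O$, and $e\in\Lambda^2_{x'}$, such that the solution $u=y(\cdot,x')e\in V(\hat M)$ is nonzero at $x_0$.

For $q$ supported near $x_0$, the element $[X_q,Y]\in\mathfrak g_0$ has kernel $\tilde y=-\Delta qy+yq\Delta$. The second term vanishes when its second argument is $x'$. So $\tilde y(\cdot,x')e=X_qu$.

We show that $q$ can be chosen so that $X_qu$ is not pointwise a real multiple of $u$ near $x_0$. Take a Cauchy surface $\Sigma$ through $x_0$. One of the two closed data forms of $u$, say $b$, is nonzero at $x_0$. Let $D_0\subset\Sigma\cap O$ be a small flow box about $x_0$ for the line field $\ker b$, causally disjoint from $x'$.

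Choose $q$ with $(u,qu)\neq0$, supported so close to $x_0$ that $J(\operatorname{supp}q)\cap\Sigma\subset D_0$. Then $X_qu\ne0$, since $\sigma(X_qu,u)=-(u,qu)$.

Suppose $X_qu=\varphi u$ on $D_0$, with $\varphi$ real. Then $\varphi$ is smooth and compactly supported in $D_0$. Since $b$ and $\varphi b$ are closed, $d\varphi\wedge b=0$. So $\varphi$ is constant along the flow lines, and therefore zero. The data of $X_qu$ then vanish, a contradiction.

Hence $y(x,x')$ and $\tilde y(x,x')$ are independent over $\mathbb R$ for some $x\in D_0$. They remain independent on a product $B\times B'$ of small causally convex, causally disjoint neighbourhoods.

For $q\in\mathcal Q(B)$ and $q'\in\mathcal Q(B')$ we have $X_qX_{q'}=X_{q'}X_q=0$. So (5) gives
$$\Delta(qyq'+q'yq)=-[X_q,[X_{q'},Y]]\in\mathfrak g.$$
Thus the conclusion holds for $\Theta=qyq'$, and likewise for $\Theta=q\tilde yq'$.

By Lemma 2(b) and a partition of unity, a general $\Theta$ is a finite sum of such kernels multiplied by functions in $C_0^\infty(B\times B')$. Approximate these functions by sums of products, absorb the factors into $q$ and $q'$, and use that $\mathfrak g$ is closed. ∎

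### 5.2 One small region

**Lemma 7.** *For $B$ as in Lemma 6, $R(B)^\gamma\subset\mathcal S$.*

*Proof.* Let $u=\Delta f\in V(B)$ and $v=\Delta f'\in V(B')$. Apply Lemma 6 to the antilinear operator $\Theta=f\,(f',\cdot)+*f\,(*f',\cdot)$. The resulting finite-rank symplectic flow is generated, up to sign, by
$$\Phi(u)\Phi(v)+\Phi(*u)\Phi(*v).$$
So the unitary group of this quadratic Hamiltonian lies in $\mathcal S$.

Let $E\subset V(B)$ and $E'\subset V(B')$ be finite-dimensional nondegenerate complex subspaces, each of indefinite signature. Use the oscillator bases of Section 3. For every mode $j$ of $E$ and every mode $k$ of $E'$, the algebra $\mathcal S$ contains the unitary groups of
$$\psi_j^*\psi_k+\psi_k^*\psi_j\qquad\text{and}\qquad i(\psi_j^*\psi_k-\psi_k^*\psi_j).\tag{6}$$

When $\epsilon_j=\epsilon_k$, these groups generate Schwinger's representation of $SU(2)$ on two oscillators. Its irreducible subspaces $n_j+n_k=\text{const}$ are pairwise inequivalent. The von Neumann algebra it generates therefore contains the spectral projections of $n_j$ and $n_k$. Every mode has a partner of the same sign in the other space. So $\mathcal S$ contains the spectral projections of all the occupation numbers.

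Suppose $x\in R(E\oplus E')$ commutes with $\mathcal S\cap R(E\oplus E')$. Then $x$ is a function of the charges $m_j=\epsilon_jn_j$. By (6), this function is unchanged when one unit of charge is transferred between a mode of $E$ and a mode of $E'$, provided all occupation numbers stay nonnegative.

A transfer within $E$ can be routed through a positive mode of $E'$, and vice versa. Any two configurations $m,m'$ of equal total charge are connected by such transfers: repeatedly lower a coordinate with $m_j>m_j'$ and raise one with $m_k<m'_k$. So $x$ is a function of the total charge.

The double commutant theorem in the type I factor $R(E\oplus E')$ now gives $R(E\oplus E')^\gamma\subset\mathcal S$.

Since $\sigma$ is nondegenerate on $V(B)$, the admissible spaces $E$ form a directed family with union $V(B)$. Averaging over $\gamma$ is normal, so the algebras $R(E)^\gamma$ generate $R(B)^\gamma$. ∎

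### 5.3 From the small region to $O$

**Lemma 8.** *Let $L_i$ be complex subspaces of $V(\hat M)$, all containing $V(B_0)$ for one nonempty open set $B_0$. If $R(L_i)^\gamma\subset\mathcal S$ for all $i$, then $R(\sum_iL_i)^\gamma\subset\mathcal S$.*

*Proof.* Averaging over $\gamma$ shows that $R(\sum_iL_i)^\gamma$ is generated by products $x_1\cdots x_k$ of total charge zero, in which each factor has definite charge and lies in some $R(L_i)$.

By (P4), there is a unitary $Z$ of charge one lying in every $R(L_i)$. Let $s_j$ be the charge of $x_1\cdots x_j$, so that $s_0=s_k=0$. Then
$$x_1\cdots x_k=\prod_{j=1}^kZ^{s_{j-1}}x_jZ^{-s_j}.$$
Each factor on the right lies in some $R(L_i)^\gamma$. ∎

*End of the proof of Theorem A.* By Lemmas 7 and 8 and partitions of unity, there is a largest open set $O_0$ with $B\subset O_0\subset O$ and $R(O_0)^\gamma\subset\mathcal S$.

Suppose $O_0\ne O$. We use a touching-ball argument, as in Bony's maximum principle. Since $O$ is connected, some open coordinate ball contained in $O_0$ has a boundary point $z\in O\setminus O_0$.

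One of the geodesics of Lemma 3 is transverse to the boundary sphere at $z$, and so enters the ball. Hence some $u\in V(O_0)$ has $u(z)\ne0$.

Some spacelike direction at $z$ also points strictly into the ball. By strong causality, the ball contains a point causally disjoint from $z$. Choose a neighbourhood $U\subset O$ of $z$ and a nonempty open set $B_0\subset O_0$ that are causally disjoint.

For $h\in H(U)$, the complex subspace $L_h=r_hV(O_0)$ contains $V(B_0)$. It also satisfies
$$R(L_h)^\gamma=S(h)R(O_0)^\gamma S(h)^*\subset\mathcal S.$$
By Lemma 8, $R(L)^\gamma\subset\mathcal S$, where $L$ is the closure of $\sum_hL_h$.

Differentiation at $h=0$ shows that $L$ contains $X_qu$ and $X_q{*u}$ for all $q\in\mathcal Q(U)$. By Lemma 2(a), $L$ contains $V(U')$ for some neighbourhood $U'\subset O$ of $z$. It also contains $V(O_0)$. So $R(O_0\cup U')^\gamma\subset\mathcal S$, contradicting maximality. ∎

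## 6. The dynamical net

**Lemma 9.** *Let $K\in\mathcal K(M)$ and $O\Subset M$. If $x\in R(O)$ commutes with $W(v)$ for all $v\in V(K^\perp)$, then $x\in R(K)$.*

*Proof.* Choose $\Sigma\supset K$, and a compact model for $\overline O\cup K$ based on $\Sigma$. By Araki's theorem, $x\in R(L)$ with
$$L=\overline{V(O)}\cap V(K^\perp\cap N)^\sigma.$$

Let $u\in L$. By (P3), its data are closed $H^{-1/2}$ forms supported in $J(\overline O)\cap\Sigma\subset D$. Also $u$ vanishes on $K^\perp\cap N$, which is a neighbourhood of $D\setminus K$. So its data are supported in $K$.

Given $O'\Subset M$ containing $K$, enclose the components of $K$ in disjoint open coordinate balls in $O'\cap D$. Mollify the data in these coordinates. This gives smooth closed 2-forms, compactly supported in the balls and converging in $H^{-1/2}$. They have compactly supported primitives there, because $H^2_c(\mathbb R^3)=0$.

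By (2) and (P3), $u\in\overline{V(O')}$. Hence $x\in R(O')$. ∎

**Lemma 10.** *Let $U$ be open and connected, and let $A\in\mathfrak A$ be fixed by $\alpha_h$ for all $h\in H(U)$. Suppose that for every $\varepsilon>0$ there are $B\Subset U$ and a unitary $Z\in R(B)$ of charge one with $\|[A,Z]\|<\varepsilon$. Then $A$ commutes with $R(O)$ for every $O\Subset U$.*

*Proof.* First, commutation with $A$ survives bounded $\sigma$-weak limits within any local algebra. Indeed, let $x$ be such a limit of contractions commuting with $A$, and let $A_n\to A$ be local approximants. Lower semicontinuity of the norm gives $\|[A_n,x]\|\le2\|A_n-A\|$, so $[A,x]=0$.

By Theorem A and Kaplansky's density theorem, $A$ therefore commutes with $R(O')^\gamma$ for every connected $O'\Subset U$.

Let $x\in R(O)$ have charge $m$. Then $xZ^{-m}\in R(O')^\gamma$ for a connected $O'\Subset U$ containing $O\cup B$. It follows that $\|[A,x]\|\le|m|\,\|x\|\,\varepsilon$. Hence $[A,x]=0$, and Fejér summation finishes the proof. ∎

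*Proof of Theorem B.* Every $h\in H(K^\perp)$ has support causally disjoint from a neighbourhood of $K$. So $R(K)\subset\mathfrak A^\bullet(K)$ in both cases.

**Noncompact Cauchy surfaces.** Let $A\in\mathfrak A^\bullet(K)$, and choose $A_n\in R(O_n)$ converging to $A$. The set $J(K\cup\overline{O_n})\cap\Sigma$ is compact, so there is a nonempty $B_n\Subset K^\perp$ causally disjoint from $O_n$. A unitary $Z_n\in R(B_n)$ of charge one satisfies $\|[A,Z_n]\|\le2\|A-A_n\|$. By Lemma 10, $A$ commutes with $W(v)$ for all $v\in V(K^\perp)$.

The automorphisms $\operatorname{Ad}W(v)$, $v\in V(K^\perp)$, commute with each other and act normally on $R(O_n)$. They move $A_n$ by at most $2\|A-A_n\|$. The Markov–Kakutani theorem gives a common fixed point $A_n'$ in the $\sigma$-weakly closed convex hull of the orbit of $A_n$.

By Lemma 9, $A_n'\in R(K)$. Also $\|A-A_n'\|\le3\|A-A_n\|$. Hence $A\in R(K)$.

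**Compact Cauchy surfaces.** A compact model now shares a neighbourhood of a Cauchy surface with $M$. So $\mathfrak A=R(O_1)=B(\mathcal H)$ for a relatively compact neighbourhood $O_1$ of that surface. Duality invariance of the ground state gives the implementing group $e^{i\theta\Lambda}$.

Put $\mathcal R=R(V(K^\perp))$. Lemma 9 and causal commutativity give $\mathcal R'=R(K)$. Exhaust $K^\perp$ by connected relatively compact open sets. By Theorem A and averaging over $\gamma$, the unitaries $S(h)$, $h\in H(K^\perp)$, generate $\mathcal R^\gamma=\mathcal R\cap\{e^{i\theta\Lambda}\}'$. Taking commutants,
$$\mathfrak A^\bullet(K)=R(K)\vee\{e^{i\theta\Lambda}\}''.$$

**Joins.** For $K\in\mathcal K(O)$ we have $R(K)\subset R(O)$. Conversely, each point of $O$ has a neighbourhood $B$ with $J(B)\subset J(K)$ for some small ball $K\in\mathcal K(O)$. Then $R(B)\subset\mathfrak A^\bullet(K)$. By partitions of unity, these algebras $R(B)$ generate $R(O)$. This proves both formulas for $R^{\rm dyn}(O)$.

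Finally, in the compact case, suppose $\overline O^{\,\perp}\ne\emptyset$ and choose $0\ne v\in V(\overline O^{\,\perp})$. Then $W(v)$ commutes with $R(O)$. It does not commute with $e^{i\pi\Lambda}$, because $\gamma_\pi W(v)=W(-v)$. So $e^{i\pi\Lambda}\notin R(O)$. ∎

## 7. Recovering the Fewster–Lang theorem

Let $M$ have compact or noncompact Cauchy surfaces, and let $K\in\mathcal K(O)$. Suppose $A\in R(E)\cap\mathfrak A^\bullet(K)$, where $E\subset V$ is finite-dimensional. By (P4), Lemma 10 applies with $[A,Z]=0$. Hence
$$[A,W(v)]=0\qquad\text{for all }v\in V(K^\perp).\tag{7}$$

**The classical theory.** If $u\in V$ is fixed by $r_h$ for all $h\in H(K^\perp)$, apply (7) to $A=W(u)$. It shows that $u$ vanishes on $K^\perp$. Its data are then supported in $K$, so $u\in V(O)$ by (2) and $H_c^2(\mathbb R^3)=0$.

**The polynomial algebra.** Let $P$ be a field polynomial fixed by the same evolutions. Choose a finite-dimensional symplectic subspace $E$ containing its arguments. Let $\overline P$ be its closure on Schwartz space in the Schrödinger representation of $E$, and put
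$$A=\overline P\,(1+\overline P^{\,*}\overline P)^{-1/2}\in R(E).$$
This element does not depend on $E$ and determines $P$. The construction is equivariant under symplectic maps and under conjugation by Weyl operators.

So $A\in\mathfrak A^\bullet(K)$, and (7) says that $P$ is invariant under the shifts $\Phi(u)\mapsto\Phi(u)+\sigma(v,u)$ for $v\in V(K^\perp)$. The symmetric tensors representing $P$ are thus annihilated by contraction with each such $\sigma(v,\cdot)$. They are therefore built from solutions vanishing on $K^\perp$, and these lie in $V(O)$.

In both cases the reverse inclusion follows from the partition of unity argument in Section 6. This recovers the dynamical locality theorem of [FL] for connected $M$. It also shows why that theorem does not detect the helicity: every observable depending on finitely many smeared fields commutes with a charged unitary localised in $K^\perp$.
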